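\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\uK}{\underline{K}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Td}{\mathbf{Td}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\ind}{\mathrm{index}}
\newcommand{\Thom}{\mathrm{Thom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{The secondary index theorem for the universal $\eta$-invariant
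via Bott stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bunke's secondary index theorem
$\eta^{an}=\eta^{top}$ for bordism groups of manifolds with boundary. We apply
the Atiyah-Patodi-Singer formula to the given zero bordism and to an auxiliary
manifold which exists after multiplication by two-spheres. No analytic
$K$-homology is used. The fact that $\eta^{an}$ is well-defined is obtained as
a consequence.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we compare two invariants of torsion elements in bordism groups
of manifolds with boundary. For a pair of spaces $(B,A)$ over $BSpin^{c}$ with
relative Thom spectrum $M(B,A)$, Bunke \cite{Bun14} constructed homomorphisms
$$\eta^{top},\ \eta^{an}:\pi_{n}(M(B,A))_{tors}\to Q^{\R}_{n}(M(B,A))\ .$$
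The first is defined in homotopy theory. The second is defined by indices of
Dirac operators on a manifold which bounds $\ell$ copies of a cycle. The
secondary index theorem of \cite{Bun14} asserts that they are equal. Our
purpose is to give a simpler proof of this theorem for all pairs $(B,A)$ and
all $n$.

\bigskip

The idea is the following. Let $P$ be an even-dimensional compact
$Spin^{c}$-manifold with a vector bundle, and assume that its boundary consists
of $\ell$ copies of $P_{0}$. The index formula of \cite{APS75} reads
$$\ind(P)=\int_{P}\Td\wedge\ch-\ell\,\xi(P_{0})\ ,$$
where $\xi$ is the reduced $\eta$-invariant. Suppose that $P_{0}$, with its
bundle, bounds a manifold $Y$. The index formula for $Y$ gives
$\xi(P_{0})\equiv\int_{Y}\Td\wedge\ch$ modulo $\Z$, and therefore
$$\ind(P)\equiv\int_{P\cup\,\ell Y^{op}}\Td\wedge\ch\mod \ell\ .$$
The right-hand side is a characteristic number of a closed manifold. By the
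Riemann-Roch theorem it represents the homotopy theoretic invariant of $P$.
In general $Y$ does not exist. But taking the product with $S^{2}$ and the Bott
class changes neither invariant, and after finitely many such steps $Y$ does
exist. A manifold with corners is reduced to this situation by the observation
that the twisting class vanishes on the second half of its double.

\bigskip

The proof in \cite{Bun14} constructs a cycle of dimension $n+2$ over a Moore
space. It then uses the comparison of homotopy theoretic and analytic
$K$-homology, a Kasparov product, a Callias type operator and a relative index
theorem, and it concludes with a part of the proof of the closed case in
\cite{Bun17}. The well-definedness of $\eta^{an}$ is checked separately. None
of these steps occurs below. Our Proposition \ref{modl} is a version for Dirac
operators of the mod $k$ index theorem of Freed-Melrose \cite{FM92}, of which
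other proofs were given in \cite{Hig90}, \cite{Zha96} and \cite{Ros01}. We
prove it directly, without a calculus of operators on singular spaces and
without a formula for the behaviour of indices or $\eta$-invariants under
embeddings or vector bundle modification.

\bigskip

The ingredients of the argument have appeared in other contexts. The idea of
making an odd-dimensional cycle bound by multiplying it with two-spheres is due
to Hopkins. It is recorded in Klonoff's thesis on differential $K$-theory
\cite[Sec.~8]{Klo08}, and Han-Zhang \cite{HZ13} combined it with the product
formula for $\eta$-invariants and the APS formula in order to study modularity.
According to \cite{Bun14}, Hopkins' result is deduced from Snaith's theorem. We
derive the variant which we need, Lemma \ref{bound}, from the classical
transfer to a maximal torus (compare \cite{Ati68}). For stably almost complex
manifolds the filling $Y$ exists without stabilization, and Simons-Sullivan
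\cite[Sec.~1, 2]{SS18} use it to define $\Z/\ell$-valued pairings by the
integral above. Our contribution is to assemble these ideas into a complete
proof of the secondary index theorem.

\bigskip

Apart from the Pontrjagin-Thom construction and basic topological $K$-theory
(Bott periodicity, Thom isomorphisms, Gysin maps) we quote three facts. These
are the APS formula \eqref{aps}, the differentiable Riemann-Roch formula
\eqref{rr}, and the fact that a flag manifold has Todd genus one. Sections
\ref{top} and \ref{an} recall the definitions, and Section \ref{index} contains
the proof.

\section{The topological universal $\eta$-invariant}\label{top}

In this section we recall the definition of $\eta^{top}$ from \cite{Bun14}. We
write $K$ for the complex $K$-theory spectrum, and $EG$ for the smash product
of a spectrum $E$ with the Moore spectrum of an abelian group $G$. A class
$y\in\pi_{n+1}(E\R/\Z)$ determines a homomorphism
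$$\ev_{y}:K^{0}(E)\to\pi_{n+1}(K\R/\Z)\ ,\quad \psi\mapsto\psi_{*}(y)\ .$$
It is continuous for the profinite topology on the domain and the discrete
topology on the target. The group $Q_{n}^{\R}(E)$ is the quotient of the group
of all such continuous homomorphisms by the subgroup of those $\ev_{y}$ for
which $y$ comes from $\pi_{n+1}(E\R)$.

\begin{ddd}
For $x\in\pi_{n}(E)_{tors}$ choose a lift $\tilde x\in\pi_{n+1}(E\R/\Z)$ along
the connecting map $\partial$, and set
$\eta^{top}(x):=[\ev_{\tilde x}]\in Q_{n}^{\R}(E)$.
\end{ddd}

The Bockstein sequence shows that a lift exists and that the class does not
depend on it. For even $n$ we have $Q_{n}^{\R}(E)=0$ and there is nothing to
prove. \emph{From now on $n$ is odd.} We identify $\pi_{2i}(KG)$ with $G$ by
Bott periodicity.

\section{The analytic universal $\eta$-invariant}\label{an}

In this section we fix the analytic notation and recall the definition of
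$\eta^{an}$.

\subsection{The index formula}

Normal and tangential $Spin^{c}$-structures determine each other, and we do not
distinguish between them. A geometry on a $Spin^{c}$-manifold is a Riemannian
metric together with a $Spin^{c}$-extension of the Levi-Civita connection. A
geometric bundle $\bU$ is a complex vector bundle $U$ with a hermitean metric
and a metric connection. All geometric data are products near the boundary
faces.

For a compact even-dimensional $Spin^{c}$-manifold $P$ we let $\ind(P,\bU)$ be
the index of the twisted Dirac operator with APS boundary conditions, and we
put
$$I(P,\bU):=\int_{P}\Td(\tilde\nabla^{TP})\wedge\ch(\nabla^{U})\ ,$$
where $\Td=\hat A\,e^{c_{1}/2}$. For a closed odd-dimensional
$Spin^{c}$-manifold $P_{0}$ we let $\xi(P_{0},\bV)$ be the real number
$\xi(D):=\frac12(\eta(D)+\dim\ker D)$ for $D=\Dirac_{P_{0}}\otimes\bV$. For a
$\Z/2$-graded bundle each of these three numbers is the value for the even part
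minus the value for the odd part. The theorem of Atiyah-Patodi-Singer
\cite{APS75} states that
\begin{equation}\label{aps}
\ind(P,\bU)=I(P,\bU)-\xi(\partial P,\bU_{|\partial P})\ .
\end{equation}
The superscript $op$ reverses the orientation of a manifold or the grading of a
bundle.

\subsection{The definition of $\eta^{an}$}

Let $A\subseteq B$ be a cofibration of spaces over $BSpin^{c}$. As usual we
work with spaces of the homotopy type of CW-complexes. We have
$M(B,A)=MB/MA$ and a Thom isomorphism
$\Thom^{K}:K^{0}(B,A)\to K^{0}(M(B,A))$.

A class $x\in\pi_{n}(M(B,A))$ is represented by a cycle $(M,N,f)$. Here $M$ is
a compact $n$-manifold with boundary $N$, and $f:(M,N)\to(B,A)$ is refined to a
normal $B$-structure. If $\ell x=0$ for an integer $\ell\ge1$, then there is a
zero bordism $(W,F)$ of $\ell$ copies of the cycle. This is a compact manifold
with corners and a normal $B$-structure $F$, such that
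$$\partial W=\partial_{A}W\cup\partial_{B}W\ ,\quad
F(\partial_{A}W)\subseteq A\ ,\quad \partial_{B}(W,F)\cong\ell\,(M,N,f)\ ,$$
and the two faces meet along the corner $\ell N$. We number the $\ell$ copies.
An overline denotes the quotient space in which they are identified with each
other. Thus $F$ induces a map
$\overline F:(\overline W,\overline{\partial_{A}W})\to(B,A)$.

Let $\phi\in K^{0}(B,A)$. Choose a geometry on $W$, a graded geometric bundle
$\bU$ on $W$, and an isomorphism of geometric bundles
$\sigma:\bU^{+}\to\bU^{-}$ over $\partial_{A}W$. We require that these data are
identified on the $\ell$ copies of $M$, and that the resulting class satisfies
\begin{equation}\label{rep}
[U,\sigma]=\overline F^{*}\phi\in K^{0}(\overline W,\overline{\partial_{A}W})\ .
\end{equation}
In \cite{Bun14} the pair $(U,\sigma)$ is pulled back from a compact subspace of
$B$, which is one way to achieve this.

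The double $\cD W:=W\cup_{\partial_{A}W}W^{op}$ has a $Spin^{c}$-structure and
a geometry extending those of $W$. Its boundary consists of $\ell$ identical
copies of $\cD M:=M\cup_{N}M^{op}$. Using $\sigma$ we glue $\bU$ on $W$ with
$\bU^{-}\oplus(\bU^{-})^{op}$ on $W^{op}$ and obtain a graded geometric bundle
$\cD(\bU,\sigma)$. We set
$$e(\phi):=\Big[\frac1\ell\,\ind(\cD W,\cD(\bU,\sigma))\Big]\in\R/\Z\ .$$
Other conventions for the kernel of the boundary operator change the index by a
multiple of $\ell$, so they give the same value.

\begin{ddd}\label{defan}
The element $\eta^{an}(x)\in Q_{n}^{\R}(M(B,A))$ is the class of
$e\circ(\Thom^{K})^{-1}$.
\end{ddd}

We do not assume that $e$ is a continuous homomorphism or that its class is
independent of the choices. Both facts are part of the next theorem.

\section{The index theorem}\label{index}

\begin{theorem}[Secondary index theorem]\label{main}
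Every zero bordism $(W,F)$ as above determines a lift
$\tilde x\in\pi_{n+1}(M(B,A)\R/\Z)$ of $x$ such that
\begin{equation}\label{exact}
e(\phi)=\Thom^{K}(\phi)_{*}(\tilde x)
\end{equation}
for all $\phi\in K^{0}(B,A)$ and all choices of bundles and geometries.
Consequently $\eta^{an}$ is well-defined, and $\eta^{an}=\eta^{top}$.
\end{theorem}

The second assertion follows from the first, since \eqref{exact} says that
$e\circ(\Thom^{K})^{-1}=\ev_{\tilde x}$. The proof of \eqref{exact} occupies
the following four subsections.

\subsection{Cycles modulo $\ell$}\label{cycles}

We recall the Pontrjagin-Thom construction for Sullivan's $\Z/\ell$-manifolds
(see \cite{MS74}). For a spectrum $E$, the spectrum $\Sigma^{-1}E\Z/\ell$ is
the homotopy fibre of $\ell:E\to E$. Hence an element of $\pi_{m}(E\Z/\ell)$ is
a homotopy class of pairs $(a,h)$, where $a:S^{m-1}\to E$ is a map and
$h:D^{m}\to E$ extends the $\ell$-fold sum of $a$. In the Bockstein sequence
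$$\pi_{m}(E)\xrightarrow{r}\pi_{m}(E\Z/\ell)\xrightarrow{\partial}\pi_{m-1}(E)$$
we have $r[h]=[*,h]$ and $\partial[a,h]=[a]$. This is the usual normalization
of the sign of a connecting map, for which it takes boundaries of cycles. The
maps $\id:E\to E$ and $\frac1\ell:E\to E\R$ induce a natural map of cofibres
$$\iota:E\Z/\ell\to E\R/\Z$$
which commutes with the connecting maps. On $\pi_{2i}(K\Z/\ell)=\Z/\ell$ it is
given by $[k]\mapsto[k/\ell]$.

Let $(W,F)$ be an $m$-dimensional zero bordism of $\ell\,(M,N,f)$. For large
$k$, embed $M$ into a cube in $\R^{m-1+k}$. Then embed $W$ into
$\R^{m-1+k}\times(-\infty,0]$ such that it meets the boundary hyperplane in
$\ell$ translates of $M$, placed in a row. The collapse maps of $M$ and $W$
send the normal tubes to $M(B,A)$ and all other points to the base point. They
are continuous along $N$ and $\partial_{A}W$ because $MA$ has been collapsed.
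They form a pair $(a,h)$, and so we get a class
\begin{equation}\label{bock}
[W,F]_{\ell}\in\pi_{m}(M(B,A)\Z/\ell)\quad\mbox{with}\quad
\partial[W,F]_{\ell}=[M,N,f]\ .
\end{equation}
It does not depend on the embeddings, since these are unique up to isotopy for
large $k$. It is natural in the pair $(B,A)$.

Let $\uK:=\Z\times BU$ be the pointed space which represents $K^{0}$. The Thom
spectrum of the pair $(BSpin^{c}\times\uK,BSpin^{c}\times *)$ is
$$\Lambda:=MSpin^{c}\wedge\uK\ .$$
By an \emph{$\ell$-manifold} we mean a compact $Spin^{c}$-manifold $P$ with an
identification $\partial P\cong\ell P_{0}$ of $Spin^{c}$-manifolds. If
$\dim P=m$, then a map $u:\overline P\to\uK$ gives a class
$[P,u]_{\ell}\in\pi_{m}(\Lambda\Z/\ell)$. It only depends on the class of $u$
in $K^{0}(\overline P)$. Similarly, a closed $m$-dimensional
$Spin^{c}$-manifold $X$ with a map $w:X\to\uK$ gives a class
$[X,w]\in\pi_{m}(\Lambda)$.

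\begin{lem}\label{fill}
Assume that $P_{0}=\partial Y$ for a compact $Spin^{c}$-manifold $Y$, and that
$u_{|P_{0}}$ extends over $Y$. Let $X:=P\cup\ell Y^{op}$, and let $w:X\to\uK$
be the glued map. Then $[P,u]_{\ell}=r[X,w]$.
\end{lem}
\begin{proof}
Embed $Y^{op}$ into the product of the cube with $[0,\infty)$, extending the
embedding of $P_{0}$. Placing a translate above each boundary copy of $P_{0}$
gives an embedding of $X$. For $t\ge0$ let $a_{t}$ be the slice at height $t$
of the collapse map of $Y^{op}$, and let $h_{t}$ be the part below height $t$
of the collapse map of $X$. Then $(a_{t},h_{t})$ is a homotopy of pairs. It
represents $[P,u]_{\ell}$ for $t=0$, and $r[X,w]$ for large $t$.
\end{proof}

The Atiyah-Bott-Shapiro orientation and the tautological class of $\uK$ define
the map
$$\mu:\Lambda=MSpin^{c}\wedge\uK\to K\wedge K\to K\ .$$
If $X$ is closed and even-dimensional and $w$ classifies a graded geometric
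bundle $\bR$, then the differentiable Riemann-Roch theorem \cite{AH59} states
that
\begin{equation}\label{rr}
\mu_{*}[X,w]=I(X,\bR)\in\Z\ .
\end{equation}

\subsection{Bott stabilization}

We equip $S^{2}$ with the framing of the boundary of the three-ball. Let
$\beta\in\tilde K^{0}(S^{2})$ be the Bott class, normalized by
$\langle\ch(\beta),[S^{2}]\rangle=1$. Multiplication by $\beta$ is a map
$\uK\wedge S^{2}\to\uK$. It induces a map $s:\Lambda\to\Sigma^{-2}\Lambda$, and
$\mu_{*}s_{*}=\mu_{*}$ under our identifications of the homotopy groups of $K$.

Taking the product of a cycle with $(S^{2},\beta)$ induces $s_{*}$, both
integrally and modulo $\ell$. Indeed, the collapse map of the product is the
smash product of the original collapse map with the degree-one map
$S^{3}\to S^{2}_{+}\wedge S^{1}\to S^{2}\wedge S^{1}$, followed by
multiplication by $\beta$. We write $S_{j}:=(S^{2})^{j}$ and
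$\beta_{j}:=\beta^{\boxtimes j}$. For an even-dimensional $\ell$-manifold $P$
we conclude that
\begin{equation}\label{topstab}
\mu_{*}[P\times S_{j},u\boxtimes\beta_{j}]_{\ell}=\mu_{*}[P,u]_{\ell}
\in\Z/\ell\ .
\end{equation}

The following lemma is a variant of Hopkins' boundary theorem.

\begin{lem}\label{bound}
Let $P_{0}$ be a closed $Spin^{c}$-manifold of odd dimension $n$, and let
$v:P_{0}\to\uK$ be a map. For some $j$ there is a compact $Spin^{c}$-manifold
$Y$ with $\partial Y=P_{0}\times S_{j}$ over which $v\boxtimes\beta_{j}$
extends.
\end{lem}
\begin{proof}
We first show that $K_{n}(BG)=0$ for every compact connected Lie group $G$. Let
$T\subseteq G$ be a maximal torus. The fibre $G/T$ of $p:BT\to BG$ has an
invariant complex structure with Todd genus one \cite[\S22]{BH59}. Over a
finite connected subcomplex $C\subseteq BG$ the bundle $p$ therefore has Gysin
maps $p_{!}$ in $K$-theory and $p^{!}$ in $K$-homology. They are of even degree
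and satisfy the projection formula
$$p_{*}p^{!}(z)=p_{!}(1)\cap z\ ,\quad z\in K_{n}(C)\ .$$
The rank of $p_{!}(1)\in K^{0}(C)$ is the Todd genus of the fibre. Since
classes of rank zero on $C$ are nilpotent, $p_{!}(1)$ is a unit. Every element
of $K_{n}(BG)$ comes from such a $C$, so $p_{*}:K_{n}(BT)\to K_{n}(BG)$ is
surjective. But $K_{n}(BT)=0$, because $BT$ is a product of copies of
$\C P^{\infty}$ and has only even cells.

The spectrum $K$ is the homotopy colimit of the spectra
$\Sigma^{-2j}\Sigma^{\infty}\uK$ along multiplication by $\beta$. Together with
the Thom isomorphism this gives
$$\colim_{j}\pi_{n+2j}(\Lambda)\cong\pi_{n}(MSpin^{c}\wedge K)
\cong\colim_{k}K_{n}(BSpin^{c}(k))=0\ ,$$
where the first colimit is formed along $s_{*}$. Hence
$[P_{0}\times S_{j},v\boxtimes\beta_{j}]=0$ in $\pi_{n+2j}(\Lambda)$ for some
$j\ge1$. The unreduced $Spin^{c}$-bordism group of $\uK$ is
$\pi_{*}(\Lambda)\oplus\pi_{*}(MSpin^{c})$. The second component
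$[P_{0}\times S_{j}]$ of our class vanishes too, since $S^{2}$ bounds.
\end{proof}

We choose a geometry on $S_{j}$ and a graded geometric bundle $\bb$ which
represents $\beta_{j}$. Then $\ind(S_{j},\bb)=I(S_{j},\bb)=1$ by \eqref{aps}.
The analytic counterpart of \eqref{topstab} is the following case of the
standard product formula.

\begin{lem}\label{product}
For a graded geometric bundle $\bV$ on a closed odd-dimensional
$Spin^{c}$-manifold $P_{0}$ we have
$\xi(P_{0}\times S_{j},\bV\boxtimes\bb)\equiv\xi(P_{0},\bV)$ modulo $\Z$.
\end{lem}
\begin{proof}
By bilinearity it suffices to show that
$$\xi(P_{0}\times S_{j},\bV\boxtimes\bH)\equiv
\ind(S_{j},\bH)\,\xi(P_{0},\bV)\mod\Z$$
for ungraded bundles $\bV$ and $\bH$. Let $D$ and $D'$ be the twisted Dirac
operators of the two factors, and let $\gamma$ be the grading of the spinors of
$S_{j}$. The operator on the product is $D\otimes\gamma+1\otimes D'$. We split
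it according to $\ker D'$ and its orthogonal complement. On the complement it
is invertible and anticommutes with the injective operator
$1\otimes\gamma D'$. Its spectrum there is symmetric and does not contribute to
$\xi$. The remaining part consists of $k_{+}$ copies of $D$ and $k_{-}$ copies
of $-D$, where $k_{+}-k_{-}=\ind(S_{j},\bH)$. Finally,
$\xi(D)+\xi(-D)=\dim\ker D$ is an integer.
\end{proof}

\subsection{The index modulo $\ell$}

\begin{prop}\label{modl}
Let $P$ be an even-dimensional $\ell$-manifold with a geometry and a graded
geometric bundle $\bU$, both identified on the $\ell$ copies of $P_{0}$. Let
$u:\overline P\to\uK$ classify the bundle induced by $U$. Then
$$[\ind(P,\bU)]=\mu_{*}[P,u]_{\ell}\in\Z/\ell\ .$$
\end{prop}
\begin{proof}
Let $\bV$ be the restriction of $\bU$ to $P_{0}$, and apply Lemma \ref{bound}
to $u_{|P_{0}}$. We get $j$, $Y$, and an extension $w$ of
$u\boxtimes\beta_{j}$ to the compact space
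$$C:=(\overline P\times S_{j})\cup_{P_{0}\times S_{j}}Y\ .$$

We can represent $w$ by a graded bundle $R$ on $C$ whose restriction to
$\overline P\times S_{j}$ is $(U\boxtimes b)\oplus L\oplus L^{op}$ for some
bundle $L$. To see this, choose $L$ and $R$ such that both graded bundles have
trivial odd parts of the same rank. Their even parts then have the same class
in $K^{0}(\overline P\times S_{j})$. They become isomorphic after adding a
trivial bundle to $L$ and to both parts of $R$.

We use the product geometries on $P\times S_{j}$ and $U\boxtimes b$. We choose
a geometry on $L$ which agrees on the $\ell$ boundary copies, and we extend all
geometric data from $\partial Y$ over $Y$. This gives a geometry and a
geometric bundle $\bR$ on the closed manifold
$$X:=(P\times S_{j})\cup\ell Y^{op}\ .$$
The summand $\bL\oplus\bL^{op}$ contributes neither to $I$ nor to $\xi$.

By \eqref{topstab}, Lemma \ref{fill} and \eqref{rr}, the class
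$\mu_{*}[P,u]_{\ell}\in\Z/\ell$ is represented by the integer
$$I(X,\bR)=I(P,\bU)\,I(S_{j},\bb)-\ell\,I(Y,\bR)=I(P,\bU)-\ell\,I(Y,\bR)\ .$$
The index formula \eqref{aps} for $Y$ and Lemma \ref{product} give
$$I(Y,\bR)\equiv\xi(P_{0}\times S_{j},\bV\boxtimes\bb)\equiv\xi(P_{0},\bV)
\mod\Z\ .$$
Using the index formula for $P$ we conclude that
\[
I(X,\bR)\equiv I(P,\bU)-\ell\,\xi(P_{0},\bV)=\ind(P,\bU)\mod\ell\Z\ .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We define
$$\tilde x:=\iota_{*}[W,F]_{\ell}\in\pi_{n+1}(M(B,A)\R/\Z)\ .$$
By \eqref{bock} this is a lift of $x$, and it does not involve $\phi$.

We represent $\phi\in K^{0}(B,A)$ by a map $(B,A)\to(\uK,*)$. Together with the
structure map it gives a map of pairs
$(B,A)\to(BSpin^{c}\times\uK,BSpin^{c}\times *)$, and hence a map of Thom
spectra $g:M(B,A)\to\Lambda$. By the definition of the Thom isomorphism we have
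$\Thom^{K}(\phi)=\mu\circ g$.

The double $P:=\cD W$ is an $\ell$-manifold with $P_{0}=\cD M$. We define
$u:\overline P\to\uK$ as $\phi\circ\overline F$ on $\overline W$, and as the
constant map to the base point on $\overline{W^{op}}$. This map classifies
$\cD(U,\sigma)$. Indeed, the even and odd parts of this bundle coincide over
$\overline{W^{op}}$, so both the bundle and $u$ define classes in
$$K^{0}(\overline P,\overline{W^{op}})\cong
K^{0}(\overline W,\overline{\partial_{A}W})\ .$$
These classes are $[U,\sigma]$ and $\overline F^{*}\phi$, and they are equal by
\eqref{rep}.

Next we embed $P$ as in Subsection \ref{cycles} and use the restricted
embedding for $W$. The collapse map of $(P,u)$ sends the tube of $W^{op}$ to
the base point of $\Lambda$, because $u$ is constant there. It is therefore the
composition of the collapse map of $(W,F)$ with $g$. The same holds for the
boundaries $\cD M$ and $M$. Hence
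$$[P,u]_{\ell}=g_{*}[W,F]_{\ell}\ .$$
Proposition \ref{modl} and the naturality of $\iota$ now give
$$\Thom^{K}(\phi)_{*}(\tilde x)=\iota_{*}\mu_{*}[P,u]_{\ell}
=\Big[\frac1\ell\,\ind(\cD W,\cD(\bU,\sigma))\Big]=e(\phi)\ .$$
This is \eqref{exact}. \qed

\begin{rem}
The case $A=\emptyset$ is included. Then $\cD W$ is the disjoint union of $W$
and $W^{op}$, and the second summand has index zero. The map $\iota$ factors
through $\mathbb{Q}/\Z$-coefficients, so the same proof yields the secondary
index theorem for closed manifolds in the form given in \cite{Bun17}.
\end{rem}

\end{document}
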